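\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Sharp lifetime and coarsening for hyperbolic Cahn--Hilliard]
{Sharp lifetime and coarsening for the hyperbolic Cahn--Hilliard equation with data of bounded energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the one-dimensional Cahn--Hilliard equation and its hyperbolic relaxation, with Neumann or Dirichlet boundary conditions.
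The initial data converge in $L^1$ to a step function $v$, and their energy is only required to be bounded.
We prove that the solutions stay close to $v$ up to time $\exp(A/\e)$ for every $A$ below an explicit constant $A^*(v)$, that this constant is optimal, and that the layers obey an explicit law of motion.
Since no preparation of the data is needed, the result can be applied again after a collision of layers.
For Neumann conditions and almost every $v$, this gives the entire coarsening process: all the intermediate patterns and the times at which they collapse.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{The Cahn--Hilliard equation with inertia}
This paper concerns the lifetime and the collapse of layered patterns for the \emph{hyperbolic Cahn--Hilliard equation}
\begin{equation}\label{eq:CH}
 \tau u_{tt}+u_t=(-\e^2u_{xx}+W'(u))_{xx},\qquad x\in(a,b),\ t>0.
\end{equation}
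Here $\e>0$ is small, and the relaxation time $\tau\in[0,\tau_0]$ may depend on $\e$.
The value $\tau=0$ gives the classical Cahn--Hilliard equation; the inertial term was proposed by Galenko \cite{Gal} to describe rapid phase separation.
The potential $W\in C^3(\R)$ satisfies
\begin{equation}\label{eq:W}
 W(\pm1)=0,\quad W''(\pm1)>0,\quad W>0\ \text{ in }\R\setminus\{\pm1\},\quad \liminf_{|u|\to\infty}W(u)>0,
\end{equation}
and need not be even.
We impose either Neumann or Dirichlet conditions at $x=a,b$:
\begin{equation*}
 \text{(N)}\quad u_x=u_{xxx}=0,\qquad\qquad \text{(D)}\quad u\in\{-1,+1\}\ \text{prescribed},\quad u_{xx}=0.
\end{equation*}
The initial data are $u(\cdot,0)=u_0$ and, if $\tau>0$, $u_t(\cdot,0)=u_1$.
In case (N) we assume, as in \cite{FLM1,FLM2}, that $\int_a^bu_1=0$, which amounts to conservation of mass.

For $f\in L^1(a,b)$, let $\hat f$ be the primitive of $f$ that vanishes at $a$ in case (N), and the primitive with zero mean in case (D).
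With $p:=\widehat{u_t}$ and $\mu=\mu[u]:=-\e^2u_{xx}+W'(u)$, the problem reads
\begin{equation}\label{eq:sys}
 u_t=p_x,\qquad \tau p_t+p=\mu_x,
\end{equation}
where, at the endpoints, $u_x=p=0$ in case (N), and $u=\pm1$, $\mu=0$ in case (D).
As in \cite{FLM1}, we work with solutions such that $(u,u_t)\in C([0,\infty),H^3\times H^1)$; see \cite{Deb,FLM1} for well-posedness.
Denoting by $\|\cdot\|$ and $\ip\cdot\cdot$ the norm and the scalar product of $L^2(a,b)$, the energy is
\begin{equation*}
 E_\e[u,p]:=\frac{\tau}{2\e}\|p\|^2+P_\e[u],\qquad P_\e[u]:=\int_a^b\Bigl[\frac\e2u_x^2+\frac{W(u)}\e\Bigr]dx,
\end{equation*}
and one transition between the wells costs $c_0:=\int_{-1}^1\sqrt{2W}$.

Throughout, $v:(a,b)\to\{-1,+1\}$ is a step function with $N\geq1$ jumps $h^v_1<\dots<h^v_N$.
In case (D) we assume that $v$ takes the prescribed values near $a$ and $b$.
We consider families of solutions $u^\e$ such that, for some $M>0$,
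\begin{equation}\label{eq:H}
 \lim_{\e\to0}\|u_0^\e-v\|_{L^1}=0,\qquad E_\e[u^\e_0,\hat u_1^\e]\leq M.
\end{equation}
The constant $M$ is arbitrary. The data may therefore carry waves, as well as additional layers that are invisible in the limit.

\subsection{Metastability and coarsening for evolution PDEs}
For the Allen--Cahn equation, exponentially slow motion was established by Carr and Pego \cite{CP} and Fusco and Hale \cite{FH} through approximately invariant manifolds, while Bronsard and Kohn \cite{BK} introduced an energy method.
Chen \cite{Chen} described generation, propagation and annihilation of layers with the help of the maximum principle.
Otto and Reznikoff \cite{OR} treated data at finite distance from the slow manifold by energy--dissipation inequalities.
For Allen--Cahn systems, Bethuel, Orlandi and Smets \cite{BOS} obtained exponentially slow motion, with a non-optimal exponent, under an energy bound alone.

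The Cahn--Hilliard equation has no maximum principle.
For $\tau=0$ and well-prepared data, the invariant manifold method was carried out in \cite{ABF,BX1,BX2} and the energy method in \cite{BH,Grant}.
Scholtes and Westdickenberg \cite{SW} allowed any bounded energy, for an even potential on the torus, and proved slow motion with the sharp constant in the exponential.
In the present scaling, their data lie within $O(\e^{3/2})$ of a layered profile in $H^{-1}$; they point out that this condition generically fails at a collision.
The works \cite{OSW,BSW} replace it by an $L^1$ distance of order $\e$, for one layer with energy below $3c_0$ and for two layers with energy below $4c_0$.
Coarsening through successive collapses has been studied formally and numerically, see \cite{SunWard,ACRT}, but we know of no proof that follows a general pattern through its collisions.

For $\tau>0$, Folino, Lattanzio and Mascia \cite{FLM1} proved the following.
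If $u_0^\e\to v$ in $L^1$ and $E_\e\leq Nc_0+1/f(\e)$ initially, with $f(\e)\to\infty$, then $u^\e$ stays close to $v$ in $L^1$ up to time $\e^\eta\min\{f(\e),e^{A/\e}\}$.
Here $0<\eta<1$, $A<r\sqrt{2\min W''(\pm1)}$, and the intervals $(h_j^v-r,h_j^v+r)$ are disjoint and contained in $(a,b)$.
An exponentially long time thus requires an exponentially small excess of energy.
In \cite{FLM2} the same authors obtained a better exponent in case (N), for data in an exponentially thin channel around the slow manifold, and derived equations for the layers by dropping the remainder.

We remove the preparation of the data and determine the time scale exactly.
Let $l_j$ be the length of the $j$-th interval on which $v$ is constant, counted twice if it touches the boundary, and let $A_j^2$ be the value of $W''(v)$ there.
Apart from a few modifications for $N\leq2$, set $A^*(v):=\min_jA_jl_j$.
Assuming only \eqref{eq:H}, we prove three results.
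\begin{itemize}
\item The solutions stay close to $v$ in $L^1$ up to time $e^{A/\e}$ if $A<A^*(v)$, and this is false if $A>A^*(v)$ (Theorem \ref{thm:main} and Proposition \ref{prop:bal}).
The constant $A^*(v)$ is at least $\sqrt2$ times the bound of \cite{FLM1}.
\item After a time $e^{s/\e}$, with $s>0$ arbitrarily small, the solutions have exactly $N$ layers.
These follow the equations of Bates and Xun \cite{BX2} (or their Dirichlet analogue), with relative error $O(\e)$ and no inertial term (Theorem \ref{thm:law}).
\item In case (N), for almost every $v$, the limit of $u^\e(\cdot,e^{s/\e})$ is given by an explicit rule for all but finitely many $s>0$ (Theorem \ref{thm:cascade}).
The time of the first collapse is found together with its prefactor (Theorem \ref{thm:collapse}).
\end{itemize}
To our knowledge, the results for data satisfying only \eqref{eq:H} are new for $\tau=0$ too.
We do not treat systems, and we iterate through macroscopic collisions only in case (N), when the interval that collapses is unique at each step.

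The main tool is Proposition \ref{prop:length}: up to time $e^{s/\e}$, an orbit has length $O(s)+o(1)$ in $H^{-1}$, whatever collisions take place.
Its proof follows the scheme of \L ojasiewicz and Simon \cite{Simon}, applied to an energy modified in the manner of Haraux and Jendoubi \cite{HJ}.
The gradient inequality that we use is uniform in $\e$ and measures the distance of the energy from the multiples of $c_0$.
The computation of forces by means of the discrepancy, and the constants $K_\pm$ below, go back to \cite{CP}; see also \cite{BOS}.

Section \ref{sec:struct} collects the estimates on layered profiles.
Section \ref{sec:slow} contains the length estimate, the law of motion and the lifetime.
Section \ref{sec:coarse} deals with coarsening.

\section{Transition layer structure}\label{sec:struct}
The constants $C,c>0$ depend only on $W,a,b,M,\tau_0$ and, from Section \ref{sec:slow} on, on $v$ and on the parameters fixed in each statement.
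The parameter $\e$ is always small enough, and \emph{exponentially small} means $O(e^{-c/\e})$.
We often write $u$ for $u^\e$, and we set
\begin{equation*}
 F:=\e P_\e,\qquad \E:=\e E_\e,\qquad \xi[u]:=W(u)-\tfrac{\e^2}2u_x^2,\qquad \|w\|_\e^2:=\e^2\|w_x\|^2+\|w\|^2.
\end{equation*}
The discrepancy $\xi$ satisfies $\xi_x=\mu u_x$.

\subsection{Dissipation of the energy}
Let $\X$ be the set of $u\in H^1(a,b)$ with $P_\e[u]\leq M$ and, in case (D), with the prescribed boundary values.
Since $\int\sqrt{2W(u)}\,|u_x|\leq P_\e[u]$, assumption \eqref{eq:W} gives
\begin{equation}\label{eq:apriori}
 \|u\|_\infty\leq C,\qquad \e\|u_x\|+\|W'(u)\|+\bigl\||u|-1\bigr\|\leq C\sqrt\e,\qquad u\in\X.
\end{equation}
The same inequality yields the well-known fact \cite{Modica} that a sequence $u^\e\in\X$ with $\e\to0$ is relatively compact in $L^1$.

Let $H:=H^1$ in case (N) and $H:=H^1_0$ in case (D).
For $u\in\X$ we regard $\mu[u]$ as the functional $\phi\mapsto\e^2\ip{u_x}{\phi_x}+\ip{W'(u)}\phi$ on $H$.
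Let $\psi\in H$ represent it in the scalar product of $\|\cdot\|_\e$, and put
\begin{equation*}
 D:=\|\psi\|_\e .
\end{equation*}
By \eqref{eq:apriori}, $D\leq C\sqrt\e$.

\begin{lem}\label{lem:diss}
Along a solution, $\E'=-\|p\|^2$; in particular $u(t)\in\X$ for all $t$ under \eqref{eq:H}.
If $\zeta(t)\in L^2$ is such that $\hat\zeta\in C^1_tL^2_x$ and, in case (N), $\int\zeta=0$, then
\begin{equation}\label{eq:mult}
 \frac d{dt}\,\tau\ip p{\hat\zeta}+\ip p{\hat\zeta}+\ip\mu\zeta=\tau\ip p{\hat\zeta_t}.
\end{equation}
Moreover $\|\hat\psi_t\|\leq C\e^{-1/2}\|p\|$ and, in case (N), $|\frac d{dt}\int\psi|\leq C\e^{-1/2}\|p\|$.
\end{lem}
\begin{proof}
The boundary conditions give $\ip\mu\zeta=-\ip{\mu_x}{\hat\zeta}$.
Together with \eqref{eq:sys} this is \eqref{eq:mult} and, for $\zeta=u_t$, the energy identity.

Let $S:=(1-\e^2\partial_x^2)^{-1}$ with the boundary conditions associated with $H$; it is a contraction in $L^1$.
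With $d:=W''(u)-1$ we have
\begin{equation*}
 \psi_t=u_t+S(du_t)=p_x+z-S(d_xp),\qquad z:=S((dp)_x).
\end{equation*}
By \eqref{eq:apriori}, $\|d_xp\|_{L^1}\leq C\e^{-1/2}\|p\|$.
Testing the equation for $z$ with $z$ gives $\e^2\|z_x\|\leq\|dp\|$.
Furthermore $\hat z$ equals $\e^2z_x+dp$ in case (N), and this function minus its mean in case (D).
The bound on $\hat\psi_t$ follows.
In case (N), $\int\psi_t=-\int d_xp$.
\end{proof}

\subsection{Construction of layered profiles}
Let $\omega'=\sqrt{2W(\omega)}$, $\omega(0)=0$.
For $\sigma=\pm1$ put $\theta_\sigma(y):=1-\sigma\omega(\sigma y)$ and
\begin{equation*}
 A_\sigma:=\sqrt{W''(\sigma)},\qquad K_\sigma:=\exp\int_0^1\Bigl(\frac{A_\sigma}{\sqrt{2W(\sigma(1-r))}}-\frac1r\Bigr)dr.
\end{equation*}
Separation of variables shows that, for $y\geq0$,
\begin{equation}\label{eq:tail}
 \theta_\sigma=K_\sigma e^{-A_\sigma y}\bigl(1+O(e^{-A_\sigma y})\bigr),\qquad
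 \theta_\sigma^{(n)}=(-A_\sigma)^n\theta_\sigma+O(\theta_\sigma^2),\quad n\leq3.
\end{equation}

A \emph{configuration} $h$ consists of points $a<h_1<\dots<h_k<b$, with $1\leq k\leq2M/c_0$, and alternating signs $\sigma_0,\dots,\sigma_k$.
In case (D), $\sigma_0$ and $\sigma_k$ are the boundary values.
Set $h_0:=2a-h_1$, $h_{k+1}:=2b-h_k$ and, for $0\leq j\leq k$,
\begin{gather*}
 I_j:=(h_j,h_{j+1}),\qquad l_j:=|I_j|,\qquad A_j:=A_{\sigma_j},\\
 \alpha_j:=2A_j^2K_{\sigma_j}^2e^{-A_jl_j/\e},\qquad \alpha:=\sum_j\alpha_j .
\end{gather*}
We put $\beta_j:=\alpha_j$, except that $\beta_0:=-\alpha_0$ and $\beta_k:=-\alpha_k$ in case (D), where the boundary repels the layers.
The step function equal to $\sigma_j$ on $I_j\cap(a,b)$ is denoted by $v^h$, and $h^v$ is the configuration of $v$.

Fix a smooth $\chi:\R\to[0,1]$ that vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$.
For $\alpha$ small we define on $I_j$, with $y:=(x-h_j)/\e$ and $y':=(h_{j+1}-x)/\e$,
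\begin{equation*}
 u^h(x):=\sigma_j\bigl[1-\iota_j\theta_{\sigma_j}(y)\chi(y')-\iota_{j+1}\theta_{\sigma_j}(y')\chi(y)\bigr],
\end{equation*}
where all $\iota_j=1$, except that $\iota_0=\iota_{k+1}=-1$ in case (D).
Then $u^h$ satisfies the boundary conditions, and it coincides with $\Phi_j(x):=\omega(\sigma_j(x-h_j)/\e)$ for $|x-h_j|\leq\e$.
Let $m_j$ be the midpoint of $I_j$, so that $m_0=a$ and $m_k=b$.
We write $\mathcal C_j:=[m_{j-1},m_j]$ and $\partial_j:=\partial/\partial h_j$.

\begin{lem}\label{lem:prof}
If $\alpha$ is small enough, then
\begin{gather}
 |\mu[u^h]|+\e|\nabla_h\mu[u^h]|+|\xi[u^h]|\leq C\alpha_j\quad\text{in }I_j\cap(a,b),\label{eq:res}\\
 \|\partial_ju^h+1_{\mathcal C_j}\Phi_j'\|_{L^1}\leq C\sqrt\alpha,\quad
 \sqrt\e\|\partial_ju^h\|_\e+\e\|\partial_ju^h\|_\infty+\e\|\partial_i\partial_ju^h\|_{L^1}\leq C,\label{eq:der}\\
 |F[u^h]-\e kc_0|\leq C\e\alpha,\qquad \ip{\mu[u^h]}{\partial_ju^h}=\beta_{j-1}-\beta_j+O(\alpha^{3/2}).\label{eq:F0}
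\end{gather}
\end{lem}
\begin{proof}
On $\mathcal C_j$ write $u^h=\Phi_j+r$.
By \eqref{eq:tail}, $r$ and its derivatives of order $n\leq2$ in $(x,h)$ are bounded by $C\e^{-n}\sqrt\alpha\,e^{-c\operatorname{dist}(x,\partial\mathcal C_j)/\e}$.
This gives \eqref{eq:der}.
It also gives the first part of \eqref{eq:F0}: the energy of $\Phi_j$ outside $\mathcal C_j$, the first variation $[\e^2\Phi_j'r]_{m_{j-1}}^{m_j}$ and $\|r\|_\e^2$ are all $O(\e\alpha)$.

On $[h_j,m_j]$ we have $|r|=\theta(y')\chi(y)$, with $\theta=\theta_{\sigma_j}$, and $\theta(y)\theta(y')+\theta(y')^2\leq C\alpha_j$.
Write
\begin{equation*}
 \mu[u^h]=\bigl[W'(\Phi_j+r)-W'(\Phi_j)-A_j^2r\bigr]+\bigl[A_j^2r-\e^2r_{xx}\bigr].
\end{equation*}
The first bracket is $O((\theta(y)+|r|)|r|)$.
The second is $O(\theta(y')^2)$ for $y\geq2$, and $O(\theta(y'))=O(\alpha_j)$ for $y\leq2$.
A derivative in $h$ multiplies each of these bounds by $\e^{-1}$.
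The interval $[m_{j-1},h_j]$ is handled in the same way.
Since $\xi[u^h]$ vanishes at $h_j$ and $\xi_x=\mu u_x$, we obtain \eqref{eq:res}.

At $m_j$, either $u_x^h=0$ and $u^h=\sigma_j(1-2\theta)$ or, at a Dirichlet endpoint, $u^h=\sigma_j$ and $\e|u^h_x|=2|\theta'|$; here $\theta$ is evaluated at $l_j/2\e$.
In both cases $\xi[u^h](m_j)=\beta_j+O(\alpha^{3/2})$.
Finally,
\begin{equation*}
 \ip{\mu[u^h]}{\partial_ju^h}=-\int_{\mathcal C_j}\mu[u^h]u^h_x\,dx+O(\alpha^{3/2})=-\bigl[\xi[u^h]\bigr]_{m_{j-1}}^{m_j}+O(\alpha^{3/2}).\qedhere
\end{equation*}
\end{proof}

\subsection{Functions close to a layered profile}
Fix a nonzero $Z\in C_c^\infty(-1,1)$ with $Z\geq0$ and $\int Z\omega=0$, and let $Z_j(x):=Z(\sigma_j(x-h_j)/\e)$.
Note that $\int Z\omega'>0$.
Given a small $\rho>0$, we call $u\in\X$ \emph{layered} if, for some configuration $h$,
\begin{equation}\label{eq:dec}
 u=u^h+w,\qquad \alpha(h)<\rho,\qquad \|w\|_\infty<\rho,\qquad \ip w{Z_j}=0\quad(1\leq j\leq k).
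\end{equation}
The number $\rho$ is fixed once and for all, so small that the following two statements hold.

\begin{lem}\label{lem:dec}
\textup{(i)} The decomposition \eqref{eq:dec} is unique.
It exists whenever $\|u-u^h\|_\infty+\alpha(h)\leq c\rho$ for some $h$.
Along a solution, the set of times at which $u$ is layered is open, and there $h$ is $C^1$ with
\begin{equation}\label{eq:hdot}
 |h'|\leq C\e^{-1/2}\|p\|.
\end{equation}
\textup{(ii)} There is $\delta_0>0$ such that every $u\in\X$ that has a zero and satisfies $D^2\leq\delta_0\e$ is layered.
\end{lem}
\begin{proof}
(i) Since $\ip{u^h}{Z_j}=0$, the last condition in \eqref{eq:dec} says that $h_j$ is a zero of the function $x\mapsto\int u(x+\e\sigma_jy)Z(y)\,dy$.
If $\|u-u^h\|_\infty<\rho$, this function has derivative $\sigma_j\e^{-1}(\int Z\omega'+O(\rho))$ within a distance $C\rho\e$ of $h_j$.
Two configurations with $\|u^h-u^{\tilde h}\|_\infty<2\rho$ have the same signs and satisfy $|h-\tilde h|\leq C\rho\e$.
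Existence, uniqueness and regularity follow.
Moreover $|h_j'|\leq C|\ip{u_t}{Z_j}|=C|\ip p{\partial_xZ_j}|$, which gives \eqref{eq:hdot}.

(ii) Take a sequence $u_n\in\X$, each having a zero, with $\e_n\to0$ and $D_n^2/\e_n\to0$, and pass to the variable $x/\e_n$.
Then $\psi_n\to0$ in $H^1$, hence uniformly.
The function $z_n:=u_n-\psi_n$ solves $z_n''=W'(u_n)-\psi_n=W'(z_n)+o(1)$, with $z_n'=0$ or $z_n=\pm1$ at the endpoints.
Any sequence of translates of $z_n$ has a subsequence converging in $C^1_{\rm loc}$ to a bounded solution of $z''=W'(z)$ with finite energy.
This solution is defined on $\R$, or on a half-line with the same boundary condition.
The constant $\frac12z'^2-W(z)$ is integrable, hence zero.
So on $\R$ the limit is $\pm1$ or a translate of $\omega(\pm\,\cdot)$, and on a half-line it is $\pm1$.

Consequently $z_n$ has zeros, they are simple, and their distances from each other and from the endpoints diverge.
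Each of them carries an energy $c_0-o(1)$.
They thus form a configuration $h^n$ with $\alpha(h^n)\to0$.
Translating to a point where $|z_n-u^{h^n}|$ is maximal, we see that $\|u_n-u^{h^n}\|_\infty\to0$, and (i) applies.
\end{proof}

\begin{prop}\label{prop:static}
Let $u$ be layered and $\Lambda^2:=\sum_jl_j\alpha_j^2$, so that $\Lambda^2\leq C\min\{\alpha^2,\e\alpha^{3/2}\}$. Then
\begin{gather}
 \|w\|_\e\leq C(D+\Lambda),\qquad D\leq C(\|w\|_\e+\Lambda),\label{eq:wD}\\
 c\|w\|_\e^2-C\e\alpha\leq F[u]-\e kc_0\leq C(D^2+\e\alpha),\label{eq:Fexp}\\
 \ip{\mu[u]}{\partial_ju^h}=\beta_{j-1}-\beta_j+O(\alpha^{3/2}+\e^{-1}D^2),\label{eq:force}\\
 \alpha\leq C(\e^{-1/2}D+e^{-c/\e}),\qquad \|\xi[u]\|_{L^1}\leq C\Bigl(\sqrt\e D+\sum_jl_j\alpha_j\Bigr).\label{eq:alphaD}
\end{gather}
\end{prop}
\begin{proof}
We first recall why
\begin{equation}\label{eq:coer}
 \mathcal B_h(\phi):=\int_a^b\bigl[\e^2\phi_x^2+W''(u^h)\phi^2\bigr]dx\geq c\|\phi\|_\e^2
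 \quad\text{if }\ip\phi{Z_j}=0\text{ for all }j.
\end{equation}
On $\R$, the operator $-\partial_y^2+W''(\omega)$ has positive essential spectrum and the positive null function $\omega'$.
It is therefore nonnegative with simple kernel, and it is coercive on $Z^\perp$ because $\int Z\omega'\neq0$.
Take a partition $\sum_{j=0}^k\chi_j^2=1$ with $\e|\chi_j'|\leq C/R$, where for $j\geq1$ the function $\chi_j$ equals $1$ for $|x-h_j|\leq R\e$ and vanishes for $|x-h_j|\geq2R\e$.
Then $\mathcal B_h(\phi)\geq\sum_j\mathcal B_h(\chi_j\phi)-CR^{-2}\|\phi\|^2$.
Each term of the sum is coercive if $R$ is large and then $\rho$ is small, since $W''(u^h)\geq c$ on the support of $\chi_0$.
This proves \eqref{eq:coer}.

By \eqref{eq:res}, $\|\mu[u^h]\|+\e\|\nabla_h\mu[u^h]\|\leq C\Lambda$.
Estimates \eqref{eq:wD} and \eqref{eq:Fexp} now follow from \eqref{eq:F0}, \eqref{eq:coer} and
\begin{align*}
 \ip{\mu[u]-\mu[u^h]}w&=\mathcal B_h(w)+O(\rho\|w\|^2),\\
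 F[u]-F[u^h]&=\ip{\mu[u^h]}w+\tfrac12\mathcal B_h(w)+O(\rho\|w\|^2).
\end{align*}
Taylor's formula and an integration by parts give
\begin{equation}\label{eq:taylor}
 \ip{\mu[u]}{\partial_ju^h}=\ip{\mu[u^h]}{\partial_ju^h}+\ip w{\partial_j\mu[u^h]}+O(\e^{-1}\|w\|^2),
\end{equation}
whence \eqref{eq:force}.
The left side of \eqref{eq:force} is $O(\e^{-1/2}D)$, and so is $\e^{-1}D^2$.
Thus $|\alpha_j-\alpha_{j-1}|\leq C(\e^{-1/2}D+\alpha^{3/2})$.
Some $l_j$ is at least $(b-a)/(k+1)$, and the bound on $\alpha$ follows for small $\rho$.
Finally, $\|\xi[u]-\xi[u^h]\|_{L^1}\leq C\sqrt\e\|w\|_\e$ and $\sqrt\e\Lambda\leq C\sum l_j\alpha_j$, so \eqref{eq:res} and \eqref{eq:wD} give the bound on $\xi$.
\end{proof}

We shall insert the following functions in \eqref{eq:mult}.
With $\nu_j:=\int\partial_ju^h=-2\sigma_j+O(\sqrt\alpha)$, set
\begin{equation*}
 \begin{aligned}
 \text{(D)}&\quad \zeta_j:=\partial_ju^h,& f_j&:=\beta_{j-1}-\beta_j,& 1&\leq j\leq k;\\
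 \text{(N)}&\quad \zeta_j:=\partial_ju^h-\frac{\nu_j}{\nu_{j+1}}\partial_{j+1}u^h,& f_j&:=\beta_{j-1}-\beta_{j+1},& 1&\leq j\leq k-1.
 \end{aligned}
\end{equation*}
In case (N) they have zero mean.
By \eqref{eq:der} and \eqref{eq:force},
\begin{equation}\label{eq:zeta}
 \|\hat\zeta_j\|+\e\|\nabla_h\hat\zeta_j\|\leq C,\qquad \ip\mu{\zeta_j}=f_j+O(\alpha^{3/2}+\e^{-1}D^2).
\end{equation}

\section{Slow motion}\label{sec:slow}
From now on $u=u^\e$ is a family of solutions satisfying \eqref{eq:H}.

\subsection{Length of the orbits}
Define
\begin{equation*}
 \eta(t):=1-\chi\bigl(\e^{-2}\|w\|^2+\e^{-3}\alpha\bigr)
\end{equation*}
if $u(t)$ is layered, and $\eta(t):=0$ otherwise.
Where $\eta\neq0$ we have $\alpha\leq2\e^3$ and $\|w\|_\infty^2\leq C\|w\|\|w\|_{H^1}\leq C\sqrt\e$.
By Lemma \ref{lem:dec}, $u$ is then layered on the support of $\eta$, and $\eta$ is $C^1$.
From \eqref{eq:hdot} and $\ip w{u_t}=-\ip{w_x}p$ we get $|\frac d{dt}\|w\|^2|\leq C\e^{-1/2}\|p\|$, so that
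\begin{equation}\label{eq:eta}
 |\eta'|\leq C\e^{-5/2}\|p\|.
\end{equation}
Moreover, by Lemma \ref{lem:dec}, \eqref{eq:wD} and \eqref{eq:alphaD}, $\eta=1$ whenever $u$ has a zero and $D\leq\e^4$.
We measure the speed of the solution by
\begin{equation*}
 g:=\bigl(\|p\|^2+\sqrt\e\,D^2+\eta\,\alpha^2\bigr)^{1/2}.
\end{equation*}

\begin{prop}\label{prop:length}
There is $\bar s>0$ such that $u(t)$ has a zero for $t\leq e^{\bar s/\e}$ and
\begin{equation}\label{eq:length}
 \int_0^{e^{s/\e}}g\,dt\leq C\bigl(s+\e^{1/4}|\log\e|\bigr)\leq1,\qquad 0\leq s\leq\bar s.
\end{equation}
Furthermore, for $0\leq t'<t''\leq e^{\bar s/\e}$,
\begin{equation}\label{eq:g2}
 \int_{t'}^{t''}g^2dt\leq C\bigl(\E(t')-\E(t'')+g(t')^2+g(t'')^2+e^{-\bar s/\e}\bigr).
\end{equation}
\end{prop}
\begin{proof}
Fix $\varphi\in C_c^\infty(a,b)$ with $-\int\varphi'v=2$, and let $T:=e^{s/\e}$.
We argue on the largest interval $[0,T']\subset[0,T]$ on which $\int\varphi u_x\geq1$.
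Recall that $\int\varphi'=0$.
By \eqref{eq:apriori}, $u$ then has a zero.
If $u$ is layered, then $\|u-v^h\|_{L^1}\leq C\sqrt\e$, so $v^h$ takes each of its two values on a set of measure at least $c$.
Hence there are an even and an odd index with $l_j\geq c$, and therefore
\begin{equation}\label{eq:nondeg}
 \alpha\leq C\bigl(|f|+e^{-c_1/\e}\bigr),\qquad f:=(f_j),
\end{equation}
for some $c_1>0$.
We take $\bar s<c_1$ and put $\gamma:=\e/T$, so that $\gamma\geq e^{-c_1/\e}$.

\emph{Step 1: a multiplier.}
Let $n:=\int\psi/\int\varphi u_x$ in case (N) and $n:=0$ in case (D), and set
\begin{equation*}
 \zeta:=\sqrt\e\,(\psi-n\varphi u_x)+\eta\sum_jf_j\zeta_j .
\end{equation*}
This function has zero mean in case (N).
We claim that
\begin{equation}\label{eq:claim}
 \begin{gathered}
 \|\hat\zeta\|\leq C(\sqrt\e D+\eta\alpha),\qquad |\ip p{\hat\zeta_t}|\leq C\|p\|^2,\\
 \ip\mu\zeta\geq c(\sqrt\e D^2+\eta\alpha^2)-C\gamma^2.
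 \end{gathered}
\end{equation}
We have $|n|\leq CD$, and in case (N) the function $\widehat{\varphi u_x}=\varphi u-\widehat{\varphi'u}$ is bounded.
This gives the first bound.

The time derivative of $\widehat{\varphi u_x}$ is $\varphi p_x-\varphi'p+\widehat{\varphi''p}$.
Its scalar product with $p$ is $O(\|p\|^2)$, after an integration by parts.
By Lemma \ref{lem:diss}, $\|\hat\psi_t\|+|n'|\leq C\e^{-1/2}\|p\|$.
By \eqref{eq:hdot}, \eqref{eq:zeta} and \eqref{eq:eta}, the time derivative of $\eta\sum f_j\hat\zeta_j$ has norm at most $C\e^{-5/2}\alpha\|p\|$, and $\alpha\leq2\e^3$ on the support of $\eta$.
This gives the second bound.

For the third, we first check that
\begin{equation}\label{eq:xi}
 \|\xi[u]\|_{L^1}\leq C(\e^{1/4}D+\eta\alpha).
\end{equation}
If $u$ is not layered, then $D^2>\delta_0\e$, while $\|\xi\|_{L^1}\leq M\e$.
If $\eta=1$, we use \eqref{eq:alphaD}.
In the remaining case $D>\e^4$, so $\alpha\leq C\e^{-1/2}D$ by \eqref{eq:alphaD}.
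Distinguishing whether $l_j\leq\e^{3/4}$ or not, we get $l_j\alpha_j\leq\e^{3/4}\alpha+\e^5\leq C\e^{1/4}D$, and \eqref{eq:xi} follows again.
Therefore
\begin{equation*}
 \ip\mu{\psi-n\varphi u_x}=D^2+n\int\varphi'\xi\geq\tfrac12D^2-C\eta\alpha^2.
\end{equation*}
On the support of $\eta$, \eqref{eq:zeta} and \eqref{eq:nondeg} give
\begin{equation*}
 \Bigl\langle\mu,\sum_jf_j\zeta_j\Bigr\rangle\geq|f|^2-C\alpha^{5/2}-C\e^{-1}\alpha D^2\geq c\alpha^2-C\gamma^2-C\e^2D^2.
\end{equation*}
Adding these two inequalities, with weights $\sqrt\e$ and $\eta$, completes the proof of \eqref{eq:claim}.

\emph{Step 2: a Lyapunov function.}
For a small fixed $\kappa>0$ let
\begin{equation*}
 G:=\E+\kappa\tau\ip p{\hat\zeta}-\gamma^2t,\qquad g_\gamma:=g+\gamma.
\end{equation*}
By \eqref{eq:mult}, \eqref{eq:claim} and Young's inequality,
\begin{equation}\label{eq:G}
 -G'=\|p\|^2+\kappa\bigl(\ip\mu\zeta+\ip p{\hat\zeta}-\tau\ip p{\hat\zeta_t}\bigr)+\gamma^2\geq c\,g_\gamma^2 .
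\end{equation}
Moreover $|G|\leq C\e$ and $|G-F[u]|\leq Cg^2+\e\gamma$.

\emph{Step 3: a gradient inequality.}
Let $y:=\operatorname{dist}(G,\e c_0\mathbb Z)$.
If $u$ is not layered, then $F[u]\leq CD^2$.
If it is layered, then $|F[u]-\e kc_0|\leq C(D^2+\e\alpha)$ by \eqref{eq:Fexp}.
Here $\alpha\leq g$ if $\eta=1$.
If $\eta<1$, then $D>\e^4$, whence $g\geq\e^5$ and $\e\alpha\leq C\sqrt\e D\leq C\e^{1/4}g$.
At each time, at least one of the following therefore holds:
\begin{equation*}
 y\leq C\e^{-1/2}g_\gamma^2,\qquad y+\e\gamma\leq C\e g_\gamma,\qquad y+\e^6\leq C\e^{1/4}g_\gamma .
\end{equation*}
In all cases
\begin{equation*}
 \frac1{g_\gamma}\leq C\Theta(y),\qquad \Theta(y):=\frac{\e^{-1/4}}{\sqrt y}+\frac{\e}{y+\e\gamma}+\frac{\e^{1/4}}{y+\e^6}.
\end{equation*}
The function $G$ is strictly decreasing and crosses a bounded number of multiples of $\e c_0$.
By \eqref{eq:G},
\begin{equation*}
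 \int_0^{T'}g\,dt\leq C\int_0^{T'}\Theta(y)(-G')\,dt\leq C\int_0^{\e c_0}\Theta(y)\,dy
 \leq C\Bigl(\e\log\frac1\gamma+\e^{1/4}|\log\e|\Bigr).
\end{equation*}
Since $|\frac d{dt}\int\varphi u_x|=|\ip{\varphi''}p|\leq Cg$, we have $T'=T$ if $\bar s$ is small enough.
This proves \eqref{eq:length}.
Integrating \eqref{eq:G} with $s=\bar s$ gives \eqref{eq:g2}.
\end{proof}

We record two consequences.
First, $\|\hat u(t)-\hat u_0\|\leq\int_0^tg$, so \eqref{eq:length} and compactness in $L^1$ yield
\begin{equation}\label{eq:short}
 \lim_{s\to0}\ \limsup_{\e\to0}\ \sup_{t\leq e^{s/\e}}\|u^\e(t)-v\|_{L^1}=0.
\end{equation}
Second, for each $s\in(0,\bar s]$ we can choose a time $t_\e(s)\in[\frac12e^{s/\e},e^{s/\e}]$ at which $g\leq2e^{-s/\e}$.
At this time $D\leq\e^4$, so $u$ is layered and $\eta=1$. By \eqref{eq:Fexp},
\begin{equation}\label{eq:quiet}
 \alpha\leq2e^{-s/\e},\qquad |\E-\e kc_0|\leq e^{-s/\e}\qquad\text{at }t=t_\e(s).
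\end{equation}

\subsection{Layer dynamics}
For a configuration with $k$ layers define
\begin{equation}\label{eq:V}
 V_j(h):=q_{j-1}+q_j\quad(1\leq j\leq k),\qquad q_j:=\frac{\beta_{j+1}-\beta_{j-1}}{4l_j}\quad(1\leq j\leq k-1),
\end{equation}
where
\begin{equation*}
 \text{(N)}\quad q_0=q_k:=0,\qquad\qquad\text{(D)}\quad q_0:=\frac{\beta_1-\beta_0}{2l_0},\quad q_k:=\frac{\beta_k-\beta_{k-1}}{2l_k}.
\end{equation*}
Let $\J:=\{0,\dots,k\}$, except that in case (N) we put $\J:=\{0,2\}$ if $k=2$ and $\J:=\emptyset$ if $k=1$.
Thus we discard the intervals whose length is fixed by the mass.
With $\alpha_*:=\sum_{j\in\J}\alpha_j$ we have $|V|\leq C\alpha_*/\min l_j$.

\begin{prop}\label{prop:ode}
Fix $s,\ell>0$.
Suppose that $u(t_0)$ is layered with $k$ layers, $\min l_j>\ell$ and $\E(t_0)\leq\e kc_0+e^{-s/\e}$.
Then $u$ remains layered up to the first time $t_1\in(t_0,\infty]$ at which $\min l_j=\ell$.
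There is a $C^1$ curve of configurations $\hh$ such that, for all finite $t\in[t_0,t_1]$,
\begin{equation}\label{eq:ode}
 \|w\|_{H^1}+|\hh-h|\leq e^{-c/\e},\qquad |\hh'-V(\hh)|\leq C\e\,\alpha_*(\hh).
\end{equation}
\end{prop}
\begin{proof}
\emph{Step 1: a priori bounds.}
As long as $u$ is layered with $\min l_j\geq\ell$, the energy identity and \eqref{eq:Fexp} show that
\begin{equation*}
 \|w\|_\e^2+\tau\|p\|^2+\int_{t_0}^t\|p\|^2dt\leq C\bigl(e^{-s/\e}+\e\alpha\bigr),
\end{equation*}
which is exponentially small.
By Lemma \ref{lem:dec}, $u$ stays layered until $t_1$.
By \eqref{eq:wD}, $D$ is exponentially small too.

Let $\bar\psi$ be the mean of $\psi$ in case (N) and $\bar\psi:=0$ in case (D).
Set $\psi_0:=\psi-\bar\psi$, $D_0:=\|\psi_0\|_\e$ and $\mathcal D:=\|p\|^2+D_0^2$.
Since $\ip\mu{\psi_0}=D_0^2$, Lemma \ref{lem:diss} gives
\begin{equation*}
 \frac d{dt}\,\tau\ip p{\hat\psi_0}+\tfrac12D_0^2\leq C\e^{-1/2}\|p\|^2.
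\end{equation*}
Hence $\int_{t_0}^{t_1}\mathcal D\,dt$ is exponentially small.
Next, $\ip\mu{\partial_1u^h}=\bar\psi\nu_1+O(\e^{-1/2}D_0)$.
By \eqref{eq:force}, $D\leq C(\alpha+\e^{-1/2}D_0+\e^{-1}D^2)$, and the last term can be absorbed. Thus
\begin{equation}\label{eq:wsmall}
 \|w\|_\e^2+D^2\leq C(\alpha^2+\e^{-1}\mathcal D).
\end{equation}

\emph{Step 2: case (D), and case (N) with $k\geq3$.}
Here $\alpha_*=\alpha$.
We insert $\zeta_j$ in \eqref{eq:mult} and use $p=\sum_ih_i'\widehat{\partial_iu^h}+\hat w_t$:
\begin{equation}\label{eq:proj}
 \sum_i\ip{\widehat{\partial_iu^h}}{\hat\zeta_j}h_i'+\frac d{dt}\ip{\tau p+\hat w}{\hat\zeta_j}
 =-\ip\mu{\zeta_j}+\ip{\tau p+\hat w}{\partial_t\hat\zeta_j}.
\end{equation}
In case (N) we add the conservation of mass, $\sum_i\nu_ih_i'+\frac d{dt}\int w=0$, and put $f_k:=0$.
By \eqref{eq:hdot}, \eqref{eq:zeta} and \eqref{eq:wsmall}, these $k$ equations have the form
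\begin{equation}\label{eq:Gamma}
 \Gamma(h)h'+r'=-f+O(\alpha^{3/2}+\e^{-C}\mathcal D),
\end{equation}
with $|r|\leq C(\tau\|p\|+\|w\|)$ and $|\nabla\Gamma|\leq C/\e$.

For $Y\in\R^k$ let $P_Y$ be the primitive of $-2\sum\sigma_jY_j\delta_{h_j}$, normalized like $\hat f$.
By \eqref{eq:der}, $\widehat{\partial_ju^h}$ is bounded and differs from $P_{e_j}$ by $O(\e)$ in $L^1$.
Hence $\Gamma=\Gamma_0+O(\e)$, where $\Gamma_0$ is the following matrix.
In case (D), $(\Gamma_0Y)_j=\ip{P_Y}{P_{e_j}}$.
In case (N), $(\Gamma_0Y)_j=\ip{P_Y}{P_{e_j+e_{j+1}}}$ for $j<k$, and $(\Gamma_0Y)_k=-2\sum\sigma_iY_i$.
In both cases $\Gamma_0Y=0$ implies $\|P_Y\|=0$, so $\Gamma_0$ is invertible, uniformly for $\min l_j\geq\ell$.

Let $\mu_0$ be the continuous function, affine on each $I_j\cap(a,b)$, with $\mu_0(h_j)=\frac12\sigma_j(\beta_j-\beta_{j-1})$.
At $a$ and $b$ we require $\mu_0'=0$ in case (N) and $\mu_0=0$ in case (D).
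Its slope in $I_j$ is $-2\sigma_jq_j$, so that
\begin{equation}\label{eq:PV}
 P_V=\mu_0'=-2\sigma_jq_j\quad\text{in }I_j\cap(a,b).
\end{equation}
An integration by parts now gives $\Gamma_0V=-f$.

Multiplying \eqref{eq:Gamma} by $\Gamma^{-1}$, and estimating $(\Gamma^{-1})'r$ by \eqref{eq:hdot} and \eqref{eq:wsmall}, we find
\begin{equation*}
 \frac d{dt}\bigl(h+\Gamma^{-1}r\bigr)=V(h)+\varrho_1+\varrho_2,\qquad |\varrho_1|\leq C\e\alpha,\quad |\varrho_2|\leq\e^{-C}\mathcal D.
\end{equation*}
The errors $\varrho_1,\varrho_2$ can be taken continuous, by splitting the total error in proportion to the two bounds.
The curve $\hh:=h+\Gamma^{-1}r-\int_{t_0}^t\varrho_2$ is exponentially close to $h$ and satisfies \eqref{eq:ode}.

In case (N) with $k=1$, conservation of mass keeps $h$ exponentially close to $h(t_0)$, and we take $\hh\equiv h(t_0)$.

\emph{Step 3: case (N) with $k=2$; a better profile.}
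Now $\alpha_1$ may be much larger than $\alpha_*=\alpha_0+\alpha_2$, and the errors of Step 2 are too large.
As in \cite{ABF}, we use a homoclinic orbit instead.
We may assume $\sigma_0=-1$.
For small $\lambda>0$, let $z=-1+O(\lambda)$ solve $W'(z)=\lambda$, and put $W_\lambda(u):=W(u)-W(z)-\lambda(u-z)$.
The first zero of $W_\lambda$ to the right of $z$ is simple and lies at a distance of order $\sqrt\lambda$ below $1$.
So there is an even solution $Q$ of $Q''=W'(Q)-\lambda$, $\frac12Q'^2=W_\lambda(Q)$, which tends to $z$ at infinity and has two zeros $\pm R$.

We have $W_\lambda(z+r)=W(-1+r)(1+O(\lambda))$ for $0\leq r\leq\frac32$, and $W_\lambda=W(1+O(\lambda^{1/2}))$ on $[0,1-\lambda^{1/4}]$.
Separating variables, and using monotonicity where $Q>1-\lambda^{1/4}$, we obtain
\begin{equation}\label{eq:Q}
 \begin{aligned}
 Q(R+y)-z&=\theta_{-1}\bigl(y+O(\lambda(1+y))\bigr)&&\text{for }y\geq0,\\
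 |Q(y-R)-\omega(y)|&\leq C\lambda^{1/4}&&\text{for }y\leq R.
 \end{aligned}
\end{equation}
The second line implies $R\geq c|\log\lambda|$.
Since $1-Q(0)\geq c\sqrt\lambda$ and $(1-Q)''\geq c(1-Q)$ while $Q$ is near $1$, also $R\leq C|\log\lambda|$.
Hence $\int_\R(Q-z)=4R+O(1)$.
With $L:=b-a$, we have $\int_a^bu=-L+2l_1+O(\e)$.
By continuity we can choose $\lambda\in(0,\e)$, independent of $t$, such that $zL+\e\int_\R(Q-z)=\int_a^bu$.
Then $2\e R=l_1+O(\e)$, so $\lambda$ is exponentially small.

Let $\phi(x):=Q(x/\e)-z$ and
\begin{equation*}
 \Psi^X(x):=z+\sum_{n\in\mathbb Z}\bigl[\phi(x-X+2nL)+\phi(x+X-2a+2nL)\bigr].
\end{equation*}
This function is even about $a$ and about $b$, and it has the same mass as $u$ for every $X$.
Choose $R'=R+O(\lambda^{1/4})$ with $\int Q(y-R')Z(y)\,dy=0$, and set
\begin{equation*}
 X(t):=h_1(t)+\e R',\qquad \Psi:=\Psi^{X(t)},\qquad w_*:=u-\Psi .
\end{equation*}
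By \eqref{eq:Q}, $\Psi$ is uniformly exponentially close to $u^{\tilde h}$, where $\tilde h:=(X-\e R,X+\e R)$.
The difference $\tilde h_1-h_1$ is exponentially small and, by comparison of the masses, so is $\tilde h_2-h_2$.
Thus $\|\Psi-u^h\|_\infty$ and $\|w_*\|_\infty$ are exponentially small.

By \eqref{eq:Q}, the terms of the series other than $\phi(x-X)$ add up on $[a,b]$ to at most $C(e^{-A_0(x-h_0)/\e}+e^{-A_0(h_3-x)/\e})$.
Hence the products of two distinct terms add up to $O(\alpha_*)$.
Each term solves $\e^2\phi''=W'(z+\phi)-\lambda$, and $\e|\phi'|\leq C\phi$. Therefore
\begin{equation}\label{eq:Psi}
 \begin{gathered}
 |\mu[\Psi]-\lambda|+\e|\partial_X\mu[\Psi]|\leq C\alpha_*,\qquad |\partial_X\Psi+\Psi_x|\leq C\e^{-1}\sqrt{\alpha_*},\\
 |\ip{w_*}{Z_1}|\leq C\e\alpha_* .
 \end{gathered}
\end{equation}
Also $\Psi(a)-z=2\phi(a-X)+O(\alpha_*)$, so \eqref{eq:tail} and \eqref{eq:Q} give $W_\lambda(\Psi(a))=\alpha_0+O(\e\alpha_*)$.
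Likewise $W_\lambda(\Psi(b))=\alpha_2+O(\e\alpha_*)$.
Since $\int\partial_X\Psi=0$,
\begin{equation}\label{eq:force2}
 \ip{\mu[\Psi]}{\partial_X\Psi}=-\ip{\mu[\Psi]-\lambda}{\Psi_x}+O(\e^{-1}\alpha_*^{3/2})=\alpha_0-\alpha_2+O(\e\alpha_*).
\end{equation}

\emph{Step 4: case (N) with $k=2$; conclusion.}
Write $w_*=w^\perp+b_1\partial_1u^h+b_2\partial_2u^h$ with $\ip{w^\perp}{Z_j}=0$.
Since $\ip{\partial_iu^h}{Z_j}=-\delta_{ij}\sigma_j\int Z\omega'$, \eqref{eq:Psi} gives $|b_1|\leq C\e\alpha_*$.
The condition $\int w_*=0$ gives $|b_2|\leq C(|b_1|+\|w^\perp\|)$.
Thus $\e\|w_*\|_\e^2\leq C(\|w^\perp\|_\e^2+\alpha_*^2)$.
By \eqref{eq:res}, $\mathcal B_h(w_*)-\mathcal B_h(w^\perp)$ is an exponentially small multiple of $\|w_*\|_\e^2$, and so is $\ip{\mu[u]-\mu[\Psi]}{w_*}-\mathcal B_h(w_*)$.
Using \eqref{eq:coer}, \eqref{eq:Psi} and again $\int w_*=0$, we get
\begin{equation*}
 c\e\|w_*\|_\e^2-C\alpha_*^2\leq\ip{\mu[u]-\mu[\Psi]}{w_*}\leq C(D_0+\alpha_*)\|w_*\|_\e .
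\end{equation*}
Hence $\|w_*\|_\e\leq C\e^{-1}(D_0+\alpha_*)$, which replaces \eqref{eq:wsmall}.

Take $\zeta:=\partial_X\Psi$. Then $\|\hat\zeta\|^2=4l_1+O(\e)$ and $\|\partial_X\hat\zeta\|\leq C/\e$.
The identities \eqref{eq:taylor} and \eqref{eq:proj} hold for the family $\Psi^X$ in place of $u^h$.
With \eqref{eq:Psi} and \eqref{eq:force2}, they give
\begin{equation*}
 \|\hat\zeta\|^2X'+\frac d{dt}\ip{\tau p+\hat w_*}{\hat\zeta}=\alpha_2-\alpha_0+O(\e\alpha_*+\e^{-C}\mathcal D).
\end{equation*}
As at the end of Step 2, we correct $X$ by an exponentially small amount and obtain a curve $\mathsf X$ with $\mathsf X'=(\alpha_2-\alpha_0)/4l_1+O(\e\alpha_*)$.
Then $\hh:=(\mathsf X-\e R,\mathsf X+\e R)$ satisfies \eqref{eq:ode}.
\end{proof}

We can now show that the layers which are invisible in $v$ disappear before any macroscopic motion occurs.
Put $s_*:=\min\{\bar s,\frac12\min_jA_jl_j(h^v)\}$.

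\begin{prop}\label{prop:relax}
Let $0<s\leq s_*$.
For small $\e$, the function $u^\e(t_\e(s))$ has exactly $N$ layers. As $\e\to0$,
\begin{equation*}
 h(t_\e(s))\to h^v,\qquad \sup_{t\leq t_\e(s)}\|u^\e(t)-v\|_{L^1}\to0.
\end{equation*}
\end{prop}
\begin{proof}
It suffices to prove this along a subsequence of any given sequence $\e\to0$.
Let $s_m:=2^{-m}s$ and $t^m:=t_\e(s_m)$ for $m\geq0$.
By a diagonal argument we may assume that, for each $m$, the number $k_m$ of layers and the signs at time $t^m$ are eventually constant, and that $h(t^m)\to h^m$.
By \eqref{eq:quiet}, $\min l_j(h^m)>0$, and by \eqref{eq:short}, $v^{h^m}\to v$ in $L^1$ as $m\to\infty$.
Since the energy decreases and $t^{m+1}<t^m$, \eqref{eq:quiet} gives $k_{m+1}\geq k_m$.
The sequence is bounded, so $k_m=k$ for all $m\geq m_0$.

Fix $m>m_0$.
By \eqref{eq:g2} and \eqref{eq:quiet}, $\int_{t^m}^{t^{m_0}}g^2dt\leq Ce^{-s_m/\e}$.
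Apply Proposition \ref{prop:ode} from time $t^m$, with $\ell:=s_m/(4\max A_{\pm1})$.
Up to time $t_1$ we have $\eta=1$, and \eqref{eq:hdot} gives
\begin{equation*}
 |(\alpha^2)'|\leq C\e^{-3/2}\alpha^2\|p\|\leq g^2 .
\end{equation*}
Thus $\alpha^2\leq Ce^{-s_m/\e}$ up to time $\min\{t_1,t^{m_0}\}$.
This excludes $\min l_j=\ell$, so $t_1>t^{m_0}$.

Let $\mathcal A:=\{j:\beta_j>0\}$, and suppose that $j$ minimizes $l_j$ over $\mathcal A$.
Then $\beta_j\geq\beta_{j\pm2}$ whenever these are defined, and so $q_{j+1}\leq0\leq q_{j-1}$; in case (D) this holds for $q_0$ and $q_k$ too, because $\beta_0,\beta_k<0$.
Along $V$, the derivative of $l_j$ is $q_{j+1}-q_{j-1}$ for $0<j<k$.
In case (N) it is $2q_1$ for $j=0$, and $-2q_{k-1}$ for $j=k$.
In every case it is nonpositive.
By \eqref{eq:ode},
\begin{equation*}
 \frac d{dt}\min_{j\in\mathcal A}l_j(\hh)\leq C\e\alpha\leq C\e g\qquad\text{a.e. in }[t^m,t^{m_0}].
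\end{equation*}
Integrating, using \eqref{eq:length} and letting $\e\to0$, we find
\begin{equation*}
 l_j(h^m)\geq\min_il_i(h^{m_0})>0\qquad\text{for all }j\in\mathcal A,\ m>m_0 .
\end{equation*}
So no interval with $j\in\mathcal A$ shrinks to a point as $m\to\infty$.
In case (D) the two remaining intervals cannot do so either, since $v^{h^m}\to v$ and $v$ takes the boundary values.
We conclude that $k=N$ and $h^m\to h^v$.

For large $m$, apply Proposition \ref{prop:ode} once more from time $t^m$.
Near $h^v$ the speed of $\hh$ is at most $e^{-3s_*/2\e}$, so its displacement up to time $t^0\leq e^{s_*/\e}$ is exponentially small.
Hence $k_0=N$ and $h^0=h^m$ for all large $m$, that is, $h^0=h^v$.
Also $u\to v$ uniformly on $[t^m,t^0]$, and \eqref{eq:short} takes care of $[0,t^m]$ as $m\to\infty$.
\end{proof}

\subsection{Lifetime of the patterns}
With all quantities evaluated at $h^v$, define
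\begin{equation*}
 A^*(v):=\min_{j\in\J}A_jl_j,\qquad \J^*:=\{j\in\J:A_jl_j=A^*(v)\}.
\end{equation*}
For $N=1$ we set instead $A^*(v):=\infty$ in case (N), and also in case (D) if $A_0l_0=A_1l_1$.
In case (N) with $N\geq2$, we call $v$ \emph{balanced} if $\J^*$ contains all the even or all the odd indices in $\{0,\dots,N\}$.
In case (D) no $v$ is called balanced.

\begin{thm}\label{thm:law}
Assume \eqref{eq:W} and \eqref{eq:H}, with (N) or (D).
Let $0<s<A^*(v)$ and $0<\ell<\min l_j(h^v)$.
For small $\e$ there are $T_\e\in(e^{s/\e},\infty]$ and a $C^1$ curve $\hh^\e$ of configurations with $N$ layers such that $\hh^\e(e^{s/\e})\to h^v$ and, on $[e^{s/\e},T_\e)$,
\begin{equation*}
 \|u^\e-u^{\hh^\e}\|_{H^1}\leq e^{-c/\e},\qquad \Bigl|\frac{d\hh^\e}{dt}-V(\hh^\e)\Bigr|\leq C\e\,\alpha_*(\hh^\e).
\end{equation*}
If $T_\e<\infty$, then $\min l_j(\hh^\e(T_\e))=\ell+o(1)$.
\end{thm}

\begin{thm}\label{thm:main}
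Assume \eqref{eq:W} and \eqref{eq:H}, with (N) or (D).
\begin{itemize}
\item[(i)] If $A<A^*(v)$, then
\begin{equation}\label{eq:main}
 \sup_{0\leq t\leq e^{A/\e}}\|u^\e(\cdot,t)-v\|_{L^1}\xrightarrow[\e\to0]{}0 .
\end{equation}
If $A^*(v)=\infty$, the supremum can be taken over all $t\geq0$.
\item[(ii)] If $A>A^*(v)$ and $v$ is not balanced, then the supremum in \eqref{eq:main} has a positive lower limit as $\e\to0$.
\end{itemize}
\end{thm}

\begin{proof}[Proof of Theorems \ref{thm:law} and \ref{thm:main}]
Let $s':=\min\{s,s_*\}$.
By \eqref{eq:quiet} and Proposition \ref{prop:relax}, we can apply Proposition \ref{prop:ode} from $t_0=t_\e(s')$, with $k=N$ and $\hh(t_0)\to h^v$.

Suppose that $A<A^*(v)<\infty$, and fix $A'$ between them.
In a neighbourhood of $h^v$ we have $|\hh'|\leq C\alpha_*\leq e^{-A'/\e}$, so $\hh\to h^v$ uniformly up to time $e^{A/\e}$.
Suppose next that $A^*(v)=\infty$.
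In case (N), $\hh$ is constant.
In case (D),
\begin{equation*}
 \hh_1'=(\alpha_0-\alpha_1)\Bigl(\frac1{2l_0}+\frac1{2l_1}\Bigr)+O(\e\alpha).
\end{equation*}
For fixed small $\delta>0$ and small $\e$, this is negative at $h_1^v+\delta$ and positive at $h_1^v-\delta$.
So $\hh\to h^v$ uniformly for all times.
Together with Proposition \ref{prop:relax}, this proves Theorem \ref{thm:law} and (i).

To prove (ii), let $\mathcal V$ be the linear map that sends $(\alpha_j)_{j\in\J^*}$ to $V$ according to \eqref{eq:V}, with the lengths frozen at $h^v$ and the other $\alpha_j$ set to zero.
We claim that $\mathcal V$ vanishes on no nonzero vector with nonnegative entries.
By \eqref{eq:PV}, $V=0$ forces all the $q_j$ to vanish.
In case (N), $\beta_j$ then depends only on the parity of $j$.
As $v$ is not balanced, each parity has an index outside $\J^*$, so $\beta=0$.
In case (D) all the $\beta_j$ are equal.
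If $N\geq2$, then $\beta_0\leq0\leq\beta_1$; if $N=1$, then $\J^*$ has only one element.
Again $\beta=0$, and the claim is proved.

Now suppose that \eqref{eq:main} holds along a sequence $\e\to0$, for some $A>A^*(v)$.
Then $\hh\to h^v$ uniformly on $[t_0,e^{A/\e}]$.
Let $Y$ be the integral of $(\alpha_j)_{j\in\J^*}$ over this interval.
The $\alpha_j$ with $j\in\J\setminus\J^*$ are exponentially smaller, so \eqref{eq:ode} gives $\mathcal VY+o(|Y|)=o(1)$.
By the claim, $Y\to0$.
On the other hand $\alpha_j\geq e^{-(A^*(v)+o(1))/\e}$ for $j\in\J^*$, so $|Y|\to\infty$, a contradiction.
\end{proof}

\begin{rem}
The condition at infinity in \eqref{eq:W} is not assumed in \cite{FLM1}, and it is not needed for the data considered there.
Indeed, if $P_\e[u]\leq Nc_0+o(1)$ and $u$ is close to $v$ in $L^1$, then $|u|\leq2$.
One may therefore modify $W$ outside $[-3,3]$ and apply Theorem \ref{thm:main}(i).
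Those data also force $v$ to take the boundary values in case (D).
This compatibility cannot be dropped.
It is not used in the proof of \eqref{eq:quiet}, which shows that at time $t_\e(s)$ the solution is close to its boundary values on intervals of length $cs$.
\end{rem}

\section{Coarsening with Neumann boundary conditions}\label{sec:coarse}
In this section we assume (N).
Suppose that $N\geq2$ and that $\J^*=\{i\}$ has a single element.
We define a new step function $\mathcal Rv$ by the following rule.

\begin{quote}
Those of the two neighbours $I_{i-1},I_{i+1}$ that exist and do not touch the boundary are translated rigidly towards $I_i$, with speeds inversely proportional to their lengths, until $I_i\cap(a,b)$ has disappeared.
\end{quote}

Since $i\in\J$, at least one such neighbour exists.
The function $\mathcal Rv$ has the same mass as $v$.
It has $N-2$ jumps if $0<i<N$, and $N-1$ jumps otherwise; at least one jump remains.
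If $N\geq3$, every interval of $\mathcal Rv$ is at least as long as an interval $I_j$, $j\neq i$, of the same sign.
If $N=2$, then $\mathcal Rv$ has one jump. In both cases
\begin{equation}\label{eq:incr}
 A^*(\mathcal Rv)>A^*(v).
\end{equation}
We also set
\begin{equation*}
 \mathsf m:=\frac{\mathsf c}4\sum_{\substack{j=i\pm1\\ 1\leq j\leq N-1}}\frac1{l_j(h^v)},\qquad
 \mathsf c:=\begin{cases}1&\text{if }0<i<N,\\ 2&\text{if }i\in\{0,N\}.\end{cases}
\end{equation*}

\begin{thm}\label{thm:collapse}
Assume \eqref{eq:W}, \eqref{eq:H}, (N), $N\geq2$ and $\J^*=\{i\}$.
Then there are times $t_\e$ such that
\begin{equation}\label{eq:restart}
 \e\log t_\e\to A^*(v),\qquad \|u^\e(\cdot,t_\e)-\mathcal Rv\|_{L^1}\to0 .
\end{equation}
Let $0<\delta<\|\mathcal Rv-v\|_{L^1}$, and let $s$, $\hh^\e$ be as in Theorem \ref{thm:law}.
The first time at which $\|u^\e-v\|_{L^1}=\delta$ equals
\begin{equation}\label{eq:pref}
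 (1+o(1))\,\frac{\e}{2\,\mathsf m\,A_i^3K_{\sigma_i}^2}\,\exp\Bigl(\frac{A_i\,l_i(\hh^\e(e^{s/\e}))}\e\Bigr).
\end{equation}
\end{thm}
\begin{proof}
Let $U(h)$ be the vector \eqref{eq:V} computed with $\beta_i=1$ and all other $\beta_j=0$.
Only $q_{i-1}=1/4l_{i-1}$ and $q_{i+1}=-1/4l_{i+1}$ can be nonzero, and each is present only if its index lies in $[1,N-1]$.
Along $U$ the lengths $l_{i\pm1}$ are constant, $l_i$ decreases, and no other length decreases.
The integral curve through $h^v$ is thus the segment
\begin{equation*}
 h(\vartheta):=h^v+\vartheta U(h^v),\qquad 0\leq\vartheta<\bar\vartheta:=l_i(h^v)/\mathsf m,
\end{equation*}
on which $l_i$ decreases at rate $\mathsf m$.
Moreover $v^{h(\vartheta)}\to\mathcal Rv$ as $\vartheta\to\bar\vartheta$.

Fix $\vartheta_1\in(0,\bar\vartheta)$ and apply Theorem \ref{thm:law} with $\ell<\min_jl_j(h(\vartheta_1))$ small.
Near the segment $h([0,\vartheta_1])$ we have $A_jl_j\geq A_il_i+c$ for $j\in\J\setminus\{i\}$, and so
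\begin{equation*}
 \hh'=\alpha_i\bigl(U(\hh)+O(\e)\bigr).
\end{equation*}
Take $\vartheta:=\int_{t_0}^t\alpha_i\,dt$, with $t_0:=e^{s/\e}$, as a new time variable.
By Gronwall's lemma, $\hh=h(\vartheta)+o(1)$ as long as $\vartheta\leq\vartheta_1$. Therefore
\begin{equation*}
 \frac d{dt}\frac1{\alpha_i}=\frac{A_i}{\e}\,\frac{l_i'}{\alpha_i}=-\frac{A_i}\e(\mathsf m+o(1)).
\end{equation*}
Hence the value $\vartheta_1$ is reached in finite time.
At that moment $1/\alpha_i$ is negligible compared with its initial value, so this time is
\begin{equation*}
 t_0+(1+o(1))\frac{\e}{\mathsf mA_i\,\alpha_i(\hh(t_0))}.
\end{equation*}
Since $s<A^*(v)$, the term $t_0$ is negligible, and we obtain \eqref{eq:pref} for every $\vartheta_1$.
The exit time in the statement lies between the times that correspond to a small $\vartheta_1$ and to a $\vartheta_1$ close to $\bar\vartheta$, so it has the same asymptotics.
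Letting $\vartheta_1\to\bar\vartheta$ slowly as $\e\to0$ gives \eqref{eq:restart}.
\end{proof}

At time $t_\e$ the solution still carries the energy of the layers that are about to vanish.
It nevertheless satisfies \eqref{eq:H} with $\mathcal Rv$ in place of $v$, and this is all that is needed to continue.
Call $v$ \emph{generic} if the iteration $v^0:=v$, $v^{n}:=\mathcal Rv^{n-1}$ is well defined until it reaches a function $v^{\bar n}$ with one jump.

\begin{thm}\label{thm:cascade}
For each $N$, the function $v$ is generic for Lebesgue-almost every position of its jumps.
Assume \eqref{eq:W}, \eqref{eq:H} and (N), with $v$ generic, and put $A^*_{-1}:=0$, $A^*_n:=A^*(v^n)$.
Then $0<A^*_0<\dots<A^*_{\bar n}=\infty$ and, for $0\leq n\leq\bar n$,
\begin{equation*}
 \|u^\e(\cdot,e^{s/\e})-v^n\|_{L^1}\xrightarrow[\e\to0]{}0\qquad\text{for }A^*_{n-1}<s<A^*_n .
\end{equation*}
The convergence is locally uniform in $s$, and for $n=\bar n$ it is uniform on closed half-lines.
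\end{thm}
\begin{proof}
The exponents increase by \eqref{eq:incr}.
We show by induction on $n$ that there are times $t_\e^n$ with $u^\e(t_\e^n)\to v^n$ in $L^1$, where $t_\e^0=0$ and $\e\log t^n_\e\to A^*_{n-1}$ for $n\geq1$.
Given $t^n_\e$, the solution $u^\e(t^n_\e+\cdot)$ satisfies \eqref{eq:H} for $v^n$, because the energy does not increase.
Theorem \ref{thm:main}(i) then gives the asserted convergence to $v^n$.
If $n<\bar n$, Theorem \ref{thm:collapse} provides $t_\e$, and we set $t_\e^{n+1}:=t^n_\e+t_\e$.
By \eqref{eq:incr}, $\e\log t^{n+1}_\e\to A^*_n$.

It remains to prove the first assertion.
The configurations with $|\J^*|>1$ lie in finitely many hyperplanes.
On the set where $\J^*=\{i\}$, use the lengths $d_j:=|I_j\cap(a,b)|$ as coordinates.
Freeze $d_i$ and, if $0<i<N$, the ratio $d_{i-1}/d_{i+1}$; in that case use $d_{i-1}+d_{i+1}$ as a coordinate.
In the remaining coordinates $\mathcal R$ is a translation.
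By Fubini's theorem, preimages of null sets under $\mathcal R$ are null, and we conclude by induction on $N$.
\end{proof}

We finish with the balanced patterns, which were left out of Theorem \ref{thm:main}(ii).
Some exception is unavoidable there.
If $W$ is even and all the $l_j$ are equal, then $v$ is a limit of periodic stationary solutions, which never move.
Still, the exponent in Theorem \ref{thm:main}(i) cannot be increased for any $v$.

\begin{prop}\label{prop:bal}
Assume \eqref{eq:W}, (N) and $N\geq2$.
There is a family of solutions satisfying \eqref{eq:H} for which the supremum in \eqref{eq:main} has a positive lower limit, for every $A>A^*(v)$.
\end{prop}
\begin{proof}
Take generic configurations $h^n\to h^v$ and let $v_n:=v^{h^n}$, so that $A^*(v_n)\to A^*(v)$.
For $\e\leq\e_n$, the data $(u^{h^n},0)$ have energy at most $Nc_0+1$ and lie within $1/n$ of $v_n$ in $L^1$.
After decreasing $\e_n$, Theorem \ref{thm:collapse} shows that the solution comes within $1/n$ of $\mathcal Rv_n$ before time $\exp((A^*(v_n)+1/n)/\e)$.
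The functions $\mathcal Rv_n$ have fewer than $N$ jumps, so their distance from $v$ is bounded below.
It suffices to let $n=n(\e)\to\infty$ with $\e\leq\e_{n(\e)}$.
\end{proof}

\end{document}
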